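\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\dR}{\mathbb R}
\newcommand{\dH}{\mathbb H}
\newcommand{\dM}{\mathbb M}
\newcommand{\ext}{{\rm ext}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lm}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\title{Optimisation of the lowest Robin eigenvalue in the exterior of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the polygonal isoperimetric problem for the Robin Laplacian on planar
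exterior domains. For every $N\ge3$ and every negative boundary parameter, the
regular $N$-gon uniquely maximises the lowest exterior eigenvalue among all
simple polygons with at most $N$ sides and given area or given perimeter.
Convexity is not assumed. In the hyperbolic plane, we prove the same inequality
for convex polygons and all boundary parameters, and for all simple polygons
whenever the eigenvalue of the regular one is non-positive. These results follow
from a comparison theorem involving only the mean side length and the averaged
curvature of the boundary. The main new tool is an energy inequality for the
maximum of functions defined on the half-planes in front of the sides.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
When a spectral quantity is optimised by the disk, one expects the regular
$N$-gon to play the same role among polygons with $N$ sides. Questions of this
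type go back to P\'olya and Szeg\H{o}~\cite{PS51}. They are usually much harder
than their counterparts for the disk, because symmetrisation does not preserve
the number of sides. The case of the logarithmic capacity was settled by Solynin
and Zalgaller~\cite{SZ04}. Proofs for the lowest Dirichlet
eigenvalue~\cite{Li26,W26} and for the first non-trivial Neumann and Steklov
eigenvalues~\cite{LX26a,LX26b} appeared only very recently.

For the Robin Laplacian with a negative boundary parameter, the lowest eigenvalue
is to be maximised. On bounded domains, the ball is optimal under the perimeter
constraint~\cite{AFK17,Z26}, but not always under the volume
constraint~\cite{FK15}. For bounded polygons, there are partial results on
triangles~\cite{KLV} and quadrilaterals~\cite{CLS}, existence
results~\cite{CCP}, and monotonicity along the regular polygons~\cite{CC26}.

The optimisation problem on exterior domains was introduced by
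Krej\v{c}i\v{r}\'{i}k and Lotoreichik. They proved that the disk is the maximiser
under both the area and the perimeter constraint, first among convex planar
sets~\cite{KL18} and then among simply connected ones~\cite{KL20}. Celentano,
Krej\v{c}i\v{r}\'{i}k and Lotoreichik~\cite{CKL} extended the convex case to the
hyperbolic plane, where they identified the averaged geodesic curvature of the
boundary as the natural constraint.

All these exterior results use trial functions depending only on the distance to
the boundary. Such functions cannot give a sharp bound for polygons, since the
ground state of the regular polygon varies along the sides and is not explicit.
The closest polygonal result known to us is the asymptotic formula of
Pankrashkin~\cite{P15}. For a fixed convex polygon in $\dR^2$ with longest side
$\ell_{\max}$, the lowest exterior eigenvalue equals
\begin{equation}\label{eq:Pank}
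 -\alpha^2+\pi^2/\ell_{\max}^2+o(1)\qquad\text{as }\alpha\to-\infty .
\end{equation}
Our aim is to identify the optimal polygon for every number of sides and every
value of the boundary parameter $\alpha$.

\subsection{Definition of the operator and its lowest spectral point}
Let $\dM$ be the Euclidean plane $\dR^2$ or the hyperbolic plane $\dH^2$. We put
$\lm_\star:=0$ in the first case and $\lm_\star:=\frac14$ in the second. A
\emph{polygon} $P\subset\dM$ is the compact region bounded by a simple closed
curve made of finitely many geodesic segments. Its interior angles
$\vartheta_1,\dots,\vartheta_n$ lie in $(0,2\pi)\setminus\{\pi\}$. We denote its
area by $|P|$, its perimeter by $L(P)$, and its total curvature by
\begin{equation}\label{eq:GB}
 \Gamma(P):=\sum_{i=1}^n(\pi-\vartheta_i)=
 \begin{cases}2\pi&\text{in }\dR^2,\\ 2\pi+|P|&\text{in }\dH^2.\end{cases}
\end{equation}
For $\alpha\in\dR$, the Robin Laplacian on $P^\ext:=\dM\setminus P$ is the
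self-adjoint operator in $L^2(P^\ext)$ associated with the form
$\int_{P^\ext}|\nabla\psi|^2+\alpha\int_{\p P}|\psi|^2$ on $W^{1,2}(P^\ext)$. The
bottom of its spectrum is
\[
 \lm_1^\alpha(P^\ext)=\inf_{\psi\in W^{1,2}(P^\ext)\setminus\{0\}}
 \frac{\int_{P^\ext}|\nabla\psi|^2+\alpha\int_{\p P}|\psi|^2}
      {\int_{P^\ext}|\psi|^2}.
\]
The essential spectrum is $[\lm_\star,\infty)$. This is classical in $\dR^2$ and
is \cite[Theorem~A]{CKL} in $\dH^2$. Hence $\lm_1^\alpha(P^\ext)\le\lm_\star$, and
if this inequality is strict, then $\lm_1^\alpha(P^\ext)$ is a simple eigenvalue
with a positive eigenfunction. In $\dR^2$ this happens exactly for $\alpha<0$. In
$\dH^2$ we set, as in~\cite{CKL},
$\alpha_\star(P^\ext):=\sup\{\alpha\colon\lm_1^\alpha(P^\ext)<\frac14\}$.

\subsection{Main results}
In the Euclidean plane we obtain a complete answer.

\begin{ThmA}
Let $N\ge3$ and $\alpha<0$. Let $P\subset\dR^2$ be a polygon with at most $N$
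sides, and let $R$ be the regular $N$-gon with the same area or the same
perimeter. Then
\begin{equation}\label{eq:main}
 \lm_1^\alpha(P^\ext)\le\lm_1^\alpha(R^\ext),
\end{equation}
with equality if, and only if, $P$ is congruent to $R$.
\end{ThmA}

The hyperbolic counterpart reads as follows.

\begin{ThmB}
Let $N\ge3$. Let $P\subset\dH^2$ be a polygon with at most $N$ sides, and let $R$
be the regular $N$-gon with the same area or the same perimeter.
\begin{enumerate}
\item[(i)] If $P$ is convex, then \eqref{eq:main} holds for all $\alpha\in\dR$.
In particular, $\alpha_\star(P^\ext)\ge\alpha_\star(R^\ext)$.
\item[(ii)] For arbitrary $P$, inequality \eqref{eq:main} holds whenever
$\lm_1^\alpha(R^\ext)\le0$. This is the case for all
$\alpha\le-\frac13\big(2+\Gamma(R)/L(R)\big)$.
\end{enumerate}
In both cases, if $\lm_1^\alpha(R^\ext)<\frac14$, then equality holds only for
$P$ congruent to $R$.
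\end{ThmB}

Both theorems follow from a comparison principle in which the two polygons may
have different numbers of sides.

\begin{ThmC}
Let $P\subset\dM$ be a polygon with $n$ sides and let $R\subset\dM$ be a regular
$N$-gon such that
\begin{equation}\label{eq:hyp}
 \frac{L(P)}{n}\ge\frac{L(R)}{N}
 \qquad\text{and}\qquad
 \frac{\Gamma(P)}{L(P)}\le\frac{\Gamma(R)}{L(R)}.
\end{equation}
Let $\alpha\in\dR$, and assume that $P$ is convex or that
$\lm_1^\alpha(R^\ext)\le0$. Then \eqref{eq:main} holds. If
$\lm_1^\alpha(R^\ext)<\lm_\star$, then equality holds if, and only if, $P$ is
congruent to $R$.
\end{ThmC}

The second condition in \eqref{eq:hyp} is the averaged curvature condition of
\cite[Theorem~C]{CKL}, where the comparison is with a disk. The first condition
is specific to polygons, and \eqref{eq:Pank} shows that it cannot be dropped. One
case of the exterior problem remains open: non-convex polygons in $\dH^2$ when
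$0<\lm_1^\alpha(R^\ext)<\frac14$. We make no claim about the Robin problem inside
a polygon.

For convex $P$, we rearrange the ground state of $R^\ext$ separately along the
sides and around the vertices. This step is a version of the dissymmetrisation of
Dubinin~\cite{D84}. For non-convex $P$, the rearranged pieces overlap and do not
match. We then let each side carry a function on the whole half-plane in front of
it, and we take the maximum of these functions. The key point is that the parts
hidden under the maximum carry enough energy to compensate exactly for the
overlaps; see Proposition~\ref{prop:glue}. For functions of the distance to the
sides, this is an integrated form of the bound of Sz.-Nagy~\cite{SN59} and
Hartman~\cite{H64} on the length of parallel curves. To distribute the hidden
parts among the vertices, we borrow the elder rule from persistent
homology~\cite{EH10}.

\subsection{Structure of the paper}
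Section~\ref{sec:prelim} fixes the geometric notation. The ground state in the
exterior of a regular polygon is studied in Section~\ref{sec:regular}. The gluing
inequality is proved in Section~\ref{sec:glue}. Theorem~C and its consequences
are established in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parallel coordinates}
We write $d$ for the distance in $\dM$ and $B(x,r)$ for open disks. We put
$(\cn t,\sn t):=(1,t)$ in $\dR^2$ and $(\cn t,\sn t):=(\cosh t,\sinh t)$ in
$\dH^2$. A \emph{half-strip} is the union of the normal rays issuing from one
side of a segment. In terms of the arclength $s$ on the segment and the distance
$t$ to it, its metric is $\dd t^2+\cn^2(t)\dd s^2$. In a \emph{sector} with polar
coordinates $(\varphi,t)$, the metric is $\dd t^2+\sn^2(t)\dd\varphi^2$.

The exterior of a convex polygon is tiled by the half-strips over its sides and
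by sectors of openings $\pi-\vartheta_i$ at its vertices. Since the Laplacian on
$\dM$ is bounded from below by $\lm_\star$, we have
\begin{equation}\label{eq:Poincare}
 \int_0^\infty f'^2\sn t\dd t\ge\lm_\star\int_0^\infty f^2\sn t\dd t
 \qquad\text{if } f,f'\in L^2(\dR_+;\sn t\dd t).
\end{equation}

\subsection{A rearrangement of intervals}
Given $a_1,\dots,a_n>0$ and a real number $m\ge n$, consider
\begin{equation}\label{eq:Sigma}
 \Sigma(s):=\frac1m\sum_{j=1}^n\min\{s,a_j\},\qquad 0\le s\le\max_j a_j .
\end{equation}
The number of indices with $a_j>s$ equals $m\Sigma'(s)$. Hence $0<\Sigma'\le1$
almost everywhere, and for every integrable $f$,
\begin{equation}\label{eq:change}
 \sum_{j=1}^n\int_0^{a_j}f(\Sigma(s))\dd s=m\int_0^{(a_1+\dots+a_n)/m}f(s)\dd s .
\end{equation}
Moreover, $\Sigma'=1$ almost everywhere only if $m=n$ and all $a_j$ are equal.

\subsection{Killing fields}\label{ssec:Killing}
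A Killing field $X$ commutes with the Laplacian. Along any geodesic, its
tangential component is constant, and its normal component is a Jacobi field.
In particular, let $s$ be the arclength on a geodesic, measured from a point $p$.
If $X$ generates the translations along another geodesic through $p$, then its
normal component equals its value at $p$ times $\cn s$. If $X$ generates the
rotations about $p$, then it is normal to the geodesic and has length $|\sn s|$.

\section{The spectral problem in the exterior of a regular polygon}
\label{sec:regular}

In this section, $R$ is a regular $N$-gon with side length $\ell$ and exterior
angle $2\theta\in(0,\pi)$. We assume that
$\lm:=\lm_1^\alpha(R^\ext)<\lm_\star$. The positive eigenfunction $u$ is invariant
under the symmetries of $R$, and it is real-analytic in $R^\ext$.

\subsection{Reduction to a fundamental domain}
Let $V$ be a vertex of $R$, let $M$ be the midpoint of an adjacent side, and put
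$S:=[V,M]$. Let $D$ and $A$ be the rays in $R^\ext$ that start at $V$ and $M$,
respectively, and point away from the centre of $R$. The region $F$ bounded by
$D$, $S$ and $A$ is a fundamental domain. The function $u$ satisfies the Neumann
condition on $A$ and $D$, and $\p_\nu u=\alpha u$ on $S$, where $\nu$ is the outer
normal of $R$.

The region $F$ consists of a half-strip and a sector. We denote the restrictions
of $u$ to them by
\[
 v(s,t),\quad 0\le s\le\ell/2,\qquad\text{and}\qquad
 w(\varphi,t),\quad 0\le\varphi\le\theta .
\]
Both $s$ and $\varphi$ are measured from the normal ray at $V$, so that
$v(0,t)=w(0,t)$. Put
\begin{align*}
 q_{\rm str}&:=\int_0^{\ell/2}\bigg[\int_0^\infty
 \Big(v_t^2+\frac{v_s^2}{\cn^2t}-\lm v^2\Big)\cn t\dd t+\alpha v(s,0)^2\bigg]\dd s,\\
 q_{\rm sec}&:=\int_0^{\theta}\int_0^\infty
 \Big(w_t^2+\frac{w_\varphi^2}{\sn^2t}-\lm w^2\Big)\sn t\dd t\dd\varphi .
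\end{align*}
Since $u$ is an eigenfunction,
\begin{equation}\label{eq:zero}
 q_{\rm str}+q_{\rm sec}=0 .
\end{equation}

\begin{Lemma}\label{lem:nonzero}
The derivatives $v_s$ and $w_\varphi$ are non-zero almost everywhere.
\end{Lemma}
\begin{proof}
Each of them is the restriction of an analytic function $Xu$ on $R^\ext$, where
$X$ is a Killing field. It is therefore enough to exclude $Xu\equiv0$. For $v_s$,
this identity would make $u$ invariant under translations in a half-plane, which
contradicts $u\in L^2$. For $w_\varphi$, symmetry would give the same identity for
the rotations about all the vertices, and $u$ would be constant.
\end{proof}

\begin{Lemma}\label{lem:reg}
The function $u$ is positive on $\overline F$, it belongs to $C^1(\overline F)$,
and $u$ and $\nabla u$ are bounded. For every Killing field $X$, we have
$Xu\in W^{1,2}(F)$ and $|Xu|\le Cu$ with a constant $C=C(X)$.
\end{Lemma}
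\begin{proof}
Local regularity is standard away from $V$. At $V$, the region $F$ has the angle
$\pi/2+\theta<\pi$. Let $t_S$ and $t_D$ be the signed distances to the lines
containing $S$ and $D$. A linear combination $\chi$ of $\sn t_S$ and $\sn t_D$ has
constant normal derivatives on both lines, and we can choose it so that
$e^{-\chi}u$ satisfies the Neumann condition on $S$ and $D$. In a conformal chart
centred at $V$, these lines are straight. The Neumann problem in a convex corner
has $W^{2,p}$-regularity for all $p\ge2$ close to $2$; see
\cite[Chapter~4]{G85}. Applying this first with $p=2$ and then with $p>2$, we
obtain $u\in W^{2,p}\subset C^1$ near $V$. Positivity up to the boundary follows
from the Harnack inequality. Boundedness of $u$ and $\nabla u$ follows from
$u\in L^2$ and interior estimates.

Let $g_\varepsilon$ be the flow of $X$, and let $B$ be a disk containing $R$. For
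small $\varepsilon$, we have $|u\circ g_\varepsilon-u|\le C|\varepsilon|u$ on
$\p B$. Outside $B$, both $u$ and $u\circ g_\varepsilon$ are $W^{1,2}$-solutions of
$-\Delta f=\lm f$. As $\lm<\lm_\star$, the weak maximum principle extends the
estimate to the whole exterior of $B$. This gives $|Xu|\le Cu$ there, while in $B$
the bound is clear. Finally, $Xu\in W^{1,2}(F)$ by interior estimates and the
regularity at the boundary.
\end{proof}

\subsection{Monotonicity of the ground state}
We denote the restriction of $u$ to the ray $D$ by
\[
 \phi(t):=w(\theta,t).
\]

\begin{Proposition}\label{prop:mono}
Let $\alpha<0$. Then $v\ge\phi(t)$ and $w\ge\phi(t)$. The function $\phi$ is
positive, non-increasing and Lipschitz, and it satisfies
\begin{equation}\label{eq:super}
 \phi,\phi'\in L^2(\dR_+;\sn t\dd t),\qquad
 (\phi'\sn t)'\le-\lm\,\phi\sn t .
\end{equation}
\end{Proposition}
\begin{proof}
\emph{Step 1: a maximum principle.}
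Let $f=Xu+cu$, where $X$ is a Killing field and $c\in\dR$. Suppose that on each of
the pieces $S,A,D$, either $f\ge0$ or $f$ satisfies the same boundary condition as
$u$, and that $f\ge0$ on at least one piece. Then $f\ge0$ in $F$. Indeed, test the
equation $-\Delta f=\lm f$ with the negative part $f_-\in W^{1,2}(F)$. It follows
that the symmetric extension of $f_-$ to $R^\ext$ is zero or has Rayleigh quotient
$\lm$. So it is a multiple of $u$. Since it vanishes on one of the pieces, it is
zero.

\smallskip\noindent\emph{Step 2: translations.}
Let $X_S$ generate the unit-speed translations along $S$, directed from $V$ to
$M$. Let $X_A$ and $X_D$ generate those along $A$ and $D$, directed towards the
centre of $R$. Put $f_S:=X_Su$, $f_A:=X_Au$ and $f_D:=X_Du$. Each of these
functions satisfies the boundary condition of $u$ on its own piece. On $A$ and $D$,
the gradient of $u$ is tangential, and on $S$ we have $-\p_\nu u>0$. The facts in
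Subsection~\ref{ssec:Killing} thus give
\[
\begin{array}{lll}
 \text{on }D: & f_S=\sin\theta\; f_D, & f_A=\cos(\pi/N)\,f_D,\\[2pt]
 \text{on }A: & f_S=0, & f_D=\cos(\pi/N)\,f_A,\\[2pt]
 \text{on }S: & f_A\ge0, & f_D\ge\sin\theta\; f_S .
\end{array}
\]
Let $\mu_S,\mu_A,\mu_D$ be the suprema over $\overline F$ of the negative parts of
$f_S/u$, $f_A/u$ and $f_D/u$. They are finite by Lemma~\ref{lem:reg}. Step~1 yields
\[
 \mu_S\le\sin\theta\;\mu_D,\qquad \mu_A\le\cos(\pi/N)\,\mu_D,\qquad
 \mu_D\le\max\{\sin\theta\;\mu_S,\ \cos(\pi/N)\,\mu_A\}.
\]
Hence all three numbers vanish. In particular, $v_s\ge0$ and $\phi'\le0$.

\smallskip\noindent\emph{Step 3: the rotation about the vertex.}
Let $Y$ generate the rotations about $V$, with $Y=-\p_\varphi$ in the sector. Then
$Yu=0$ on $D$, $Yu=-\alpha u\sn s\ge0$ on $S$, and $Yu=\sn(\ell/2)f_A\ge0$ on $A$.
By Step~1, $w_\varphi\le0$. Consequently,
\[
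 v(s,t)\ge v(0,t)=w(0,t)\ge w(\varphi,t)\ge\phi(t).
\]
This implies that $\phi$ is square-integrable with the weight $\sn t$, and so is
$\phi'$, because $|\phi'|=|f_D|\le C\phi$ on $D$. Finally, $u$ is even with respect
to $D$ and attains its minimum over each circular arc there. Thus
$w_{\varphi\varphi}(\theta,t)\ge0$, and the eigenvalue equation in polar
coordinates gives the inequality in \eqref{eq:super}.
\end{proof}

\section{Gluing functions defined on half-planes}\label{sec:glue}

Throughout this section, $\lm\le0$, and $\phi\in C^2(0,\infty)$ is a positive,
non-increasing Lipschitz function satisfying \eqref{eq:super}. We write
\[
 e[f]:=|\nabla f|^2-\lm f^2\ge0,\qquad
 E:=\int_0^\infty(\phi'^2-\lm\phi^2)\sn t\dd t .
\]

\subsection{A one-dimensional inequality}
The first lemma says that a function lying above $\phi$ has at least the energy of
$\phi$, even if it is allowed to jump upwards.

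\begin{Lemma}\label{lem:ray}
Let $h\in L^2(\dR_+;\sn t\dd t)$ satisfy $h\ge\phi$, and suppose that
$t\mapsto h(t)+\Lambda t$ is non-decreasing for some constant $\Lambda$. Denote by
$h'$ the derivative of $h$, which exists almost everywhere. Then
\[
 \int_0^\infty(h'^2-\lm h^2)\sn t\dd t\ge E .
\]
\end{Lemma}
\begin{proof}
Put $f:=h-\phi\ge0$ and $a:=\phi'\sn t\le0$. By $\lm\le0$ and \eqref{eq:super},
\[
 (h'^2-\lm h^2)\sn t\ge(\phi'^2-\lm\phi^2)\sn t+2(af'+a'f).
\]
The singular part of the measure $\mathrm df$ is non-negative, and $a\le0$. Hence,
for points of continuity $0<\varepsilon<T$ of $f$,
\[
 \int_\varepsilon^T(af'+a'f)\dd t\ge a(T)f(T)-a(\varepsilon)f(\varepsilon)
 \ge a(T)f(T).
\]
The product $af$ is integrable, so it tends to zero along a suitable sequence
$T\to\infty$.
\end{proof}

\subsection{The gluing inequality}
Let $P\subset\dM$ be any polygon, with sides $S_1,\dots,S_n$. Let $H_j$ be the open
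half-plane bounded by the line of $S_j$ into which the outer normal of $S_j$
points. For non-convex $P$, this half-plane may intersect $P$.

\begin{Proposition}\label{prop:glue}
For $j=1,\dots,n$, let $b_j\in W^{1,2}(H_j)$ be Lipschitz on $\overline{H_j}$ and
satisfy $b_j\ge\phi(d(\cdot,S_j))$, with equality on $\p H_j\setminus S_j$. Then
\begin{equation}\label{eq:psi}
 \psi(x):=\max\{b_j(x)\colon x\in H_j\},\qquad x\in P^\ext,
\end{equation}
belongs to $W^{1,2}(P^\ext)$, its trace on $S_j$ is at least $b_j$, and
\begin{equation}\label{eq:glue}
 \int_{P^\ext}e[\psi]\le\sum_{j=1}^n\int_{H_j}e[b_j]-E\sum_{i=1}^n\vartheta_i .
\end{equation}
\end{Proposition}

\begin{proof}
Let $y_j(x)$ be the point of $S_j$ nearest to $x$. We call it the \emph{foot} of
$j$; it depends continuously on $x$. We call $j$ \emph{admissible} at $x$ if
$x\in H_j$. We extend $b_j$ to $\dM$ by setting $b_j:=\phi(d(\cdot,S_j))$ outside
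$\overline{H_j}$. The extension is locally Lipschitz away from $S_j$. The truncation
\[
 \hat b_j:=\min\{b_j,\phi(0)\}
\]
is also continuous across $S_j$, so it is Lipschitz on the whole of $\dM$. Let
$\Lambda$ be a common Lipschitz constant of $\phi$ and all $\hat b_j$.

\smallskip\noindent\emph{Step 1: nearest points.}
Let $C$ be a component of $P\cap B(x,r)$ with $x\notin C$. We claim that
\begin{equation}\label{eq:nearest}
 y_j(x)\in C\quad\text{and}\quad b_j(x)\ge\phi(d(x,C))
 \qquad\text{for some admissible }j .
\end{equation}
A point $y\in C$ nearest to $x$ is a local minimiser of $d(x,\cdot)$ on $P$. There
are two possibilities. Either $y$ lies inside a side $S_j$, and $x$ is on the outer
normal at $y$. Or $y$ is a convex vertex, and the direction from $y$ to $x$ lies
between the two outer normals. These normals form an angle less than $\pi$, so
$x\in H_j$ for one of the two adjacent sides. In both cases $y=y_j(x)$, which proves
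the claim.

Taking $r$ large, we see that $\psi$ is well defined and that
$\psi\ge\phi(d(\cdot,P))$. Hence $\psi$ is also the maximum of all the extended
functions $b_j$, and so it is locally Lipschitz in $P^\ext$. Almost everywhere,
$\psi$ and $\nabla\psi$ coincide with $b_j$ and $\nabla b_j$ for every admissible
$j$ attaining the maximum. Thus $\psi\in W^{1,2}(P^\ext)$. The assertion on the
trace is clear.

\smallskip\noindent\emph{Step 2: candidates at a vertex.}
Fix $x\in\dM$. We rank the admissible indices by the values $b_j(x)$, breaking ties
by a fixed order. If $x\in P$, we add a symbol $\infty$ with foot $x$ and value
$+\infty$, and we rank it highest. The \emph{leader} of a component $C$ of
$P\cap B(x,r)$ is the highest-ranked index or symbol whose foot lies in $C$. It
exists by \eqref{eq:nearest}.

Let $V$ be a vertex with interior angle $\vartheta$. Write $x=\exp_V(\rho\xi)$, with
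$\rho>0$ and a unit vector $\xi$. Consider the unit vectors $\zeta$ at $V$ that point
into the interior of $P$ and satisfy $\langle\zeta,\xi\rangle>0$. They form
$c(\xi)\in\{0,1,2\}$ arcs. Each arc determines a component of $P\cap B(x,\rho)$,
namely the one containing short open segments issuing from $V$ in these directions.

If there are two arcs, they determine different components. Otherwise, there would
be a Jordan curve in $(P\cap B(x,\rho))\cup\{V\}$ leaving $V$ through one arc and
returning through the other. This curve would enclose the part of $P^\ext$ near $V$,
which lies between the two arcs. That is impossible, since $P^\ext$ is connected and
unbounded.

The \emph{candidates at $V$} are
\begin{enumerate}
\item[(a)] the leaders of the $c(\xi)$ components just described;
\item[(b)] the admissible indices $j$ with $y_j(x)=V$.
\end{enumerate}
They are pairwise distinct, and their number $q(\xi)$ does not depend on $\rho$. If
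$c(\xi)=0$, then $V$ is convex and $\xi$ lies between the outer normals, so there is
a candidate of type (b). Thus $q\ge1$.

If $\vartheta<\pi$, then $c=1$ on a set of directions of measure $\pi+\vartheta$, and
$c=0$ elsewhere. If $\vartheta>\pi$, then $c=2$ on a set of measure $\vartheta-\pi$,
and $c=1$ elsewhere. Each of the two sides at $V$ gives a candidate of type (b) for
a set of directions of measure $\pi/2$. In either case,
\begin{equation}\label{eq:count}
 \int_{\mathbb S^1}(q(\xi)-1)\dd\xi=(\pi+\vartheta)+\pi-2\pi=\vartheta .
\end{equation}

\smallskip\noindent\emph{Step 3: every index loses at most once.}
We say that all candidates at $V$ except the highest-ranked one \emph{lose at $V$}.
The symbol $\infty$ never loses. Assume that the distances from $x$ to the vertices
are pairwise distinct, which is true for almost every $x$.

Suppose that $j$ loses at $V$, and let $r>d(x,V)$. The feet of all candidates at $V$
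lie in the component of $P\cap B(x,r)$ containing $V$. Hence $j$ is not the leader of
any component of $P\cap B(x,r)$. Moreover, its foot is not a vertex farther from $x$
than $V$. So $j$ is not a candidate at any farther vertex, and each index loses at
most once.

For $x\in P^\ext$, the highest-ranked admissible index does not lose at all, and it
attains the maximum in \eqref{eq:psi}. Since $e\ge0$, we conclude that almost
everywhere in $\dM$,
\begin{equation}\label{eq:pointwise}
 \mathbf 1_{P^\ext}\,e[\psi]+\sum_VG_V\le\sum_{j=1}^n\mathbf 1_{H_j}\,e[b_j],
 \qquad\text{where}\quad G_V:=\sum_{j\text{ loses at }V}e[b_j].
\end{equation}
The functions $G_V$ are measurable, because the distribution of the feet among the
components is locally constant in $x$ away from finitely many curves. It remains to
show that $\int_\dM G_V\ge\vartheta E$.

\smallskip\noindent\emph{Step 4: the candidates along a ray.}
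Fix $V$ and $\xi$, and put $x_\rho:=\exp_V(\rho\xi)$. The disks $B(x_\rho,\rho)$
increase with $\rho$. To each arc in (a) and each index in (b) we associate a function
$f(\rho)$: the value of the corresponding candidate at $x_\rho$, truncated from above
at $\phi(0)$. We claim that
\begin{equation}\label{eq:onesided}
 f(\rho)\ge\phi(\rho)\qquad\text{and}\qquad
 f(\rho')\ge f(\rho)-\Lambda(\rho'-\rho)\quad\text{for }\rho'>\rho .
\end{equation}
For type (b), we have $f(\rho)=\hat b_j(x_\rho)$, and the claim is obvious.

For type (a), let $C_\rho$ be the component of $P\cap B(x_\rho,\rho)$ determined by the
arc. These sets increase with $\rho$. By \eqref{eq:nearest},
\begin{equation}\label{eq:lower}
 f(\rho)\ge\phi(d(x_\rho,C_\rho))\ge\phi(\rho).
\end{equation}
If $x_\rho\in C_\rho$, then $d(x_{\rho'},C_{\rho'})\le\rho'-\rho$, and \eqref{eq:lower}
gives $f(\rho')\ge\phi(0)-\Lambda(\rho'-\rho)$, as required.

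Otherwise, let $j$ be the leader of $C_\rho$, so that $f(\rho)=\hat b_j(x_\rho)$ and
$d(x_\rho,S_j)<\rho$. For $\rho\le\sigma\le\rho'$, we have $d(x_\sigma,S_j)<\sigma$. So
the path $\sigma\mapsto y_j(x_\sigma)$ stays in $P\cap B(x_{\rho'},\rho')$, and therefore
$y_j(x_{\rho'})\in C_{\rho'}$. If $j$ is admissible at $x_{\rho'}$, then
$f(\rho')\ge\hat b_j(x_{\rho'})$ by the definition of the leader. If it is not, then
\eqref{eq:lower} gives $f(\rho')\ge\phi(d(x_{\rho'},S_j))=\hat b_j(x_{\rho'})$. In both
cases, \eqref{eq:onesided} follows from the Lipschitz bound on $\hat b_j$.

\smallskip\noindent\emph{Step 5: the energy of the losers.}
Arrange these $q=q(\xi)$ functions pointwise in decreasing order,
$h_1\ge\dots\ge h_q$. Each $h_i$ inherits \eqref{eq:onesided}. The numbers
$h_2(\rho),\dots,h_q(\rho)$ are the values $\hat b_j(x_\rho)$ of the indices that lose
at $V$. In particular, $h_2,\dots,h_q\in L^2(\dR_+;\sn\rho\dd\rho)$ for almost every
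$\xi$.

Two almost everywhere differentiable functions have the same derivative at almost every
point where they coincide. Since $\lm\le0$, truncation does not increase $e$. Hence
\[
 G_V(x_\rho)\ge\sum_{i=2}^{q}\big(h_i'(\rho)^2-\lm h_i(\rho)^2\big)
\]
for almost all $(\xi,\rho)$. We integrate in polar coordinates centred at $V$. By
Lemma~\ref{lem:ray} and \eqref{eq:count},
\[
 \int_\dM G_V\ge E\int_{\mathbb S^1}(q(\xi)-1)\dd\xi=\vartheta E .
\]
Together with \eqref{eq:pointwise}, this proves \eqref{eq:glue}.
\end{proof}

\section{Main result}\label{sec:main}

We now prove Theorem~C. If $\lm_1^\alpha(R^\ext)=\lm_\star$, there is nothing to prove.
So we assume that $\lm:=\lm_1^\alpha(R^\ext)<\lm_\star$ and use the notation of
Section~\ref{sec:regular}. It suffices to find a non-zero $\psi\in W^{1,2}(P^\ext)$ such
that
\[
 Q[\psi]:=\int_{P^\ext}(|\nabla\psi|^2-\lm\psi^2)+\alpha\int_{\p P}\psi^2\le0 .
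\]
Put $m:=L(P)/\ell$. Conditions \eqref{eq:hyp} then read
\begin{equation}\label{eq:m}
 m\ge n\qquad\text{and}\qquad\Gamma(P)\le2m\theta .
\end{equation}
Let $\ell_j$ be the length of $S_j$, and let $\Sigma$ be the function \eqref{eq:Sigma}
with $a_j=\ell_j/2$. Its range is $[0,\ell/2]$. On the outer half-strip over $S_j$, we
define
\begin{equation}\label{eq:strip}
 b_j:=v(\Sigma(s),t),
\end{equation}
where $s$ is the distance from the foot to the nearer endpoint of $S_j$. On the two rays
bounding the half-strip, $b_j$ equals $w(0,t)$. By \eqref{eq:change} and $\Sigma'\le1$,
\begin{equation}\label{eq:strips}
 \sum_{j=1}^n\bigg[\int_{\text{half-strip over }S_j}(|\nabla b_j|^2-\lm b_j^2)
 +\alpha\int_{S_j}b_j^2\bigg]\le2m\,q_{\rm str}.
\end{equation}
By Lemma~\ref{lem:nonzero}, equality in \eqref{eq:strips} forces $\Sigma'=1$ almost
everywhere. In that case $m=n$, and all sides of $P$ have length $\ell$.

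\subsection{Convex polygons}
\begin{proof}[Proof of Theorem~C for convex $P$]
Let $\Theta$ be the function \eqref{eq:Sigma} with the same $m$ and with
$a_i=(\pi-\vartheta_i)/2$. Its range is $[0,\theta']$, where
$\theta':=\Gamma(P)/(2m)\le\theta$. Define $\psi$ by \eqref{eq:strip} on the half-strips.
On the sectors, put $\psi:=w(\Theta(\varphi),t)$, where $\varphi$ is the angle to the
nearer bounding ray. The pieces match along the normal rays at the vertices, so
$\psi\in W^{1,2}(P^\ext)$.

By \eqref{eq:change} and $\Theta'\le1$, the sectors contribute to $Q[\psi]$ at most
\[
 2m\int_0^{\theta'}\int_0^\infty\Big(w_t^2+\frac{w_\varphi^2}{\sn^2t}-\lm w^2\Big)
 \sn t\dd t\dd\varphi .
\]
The inner integral is positive for almost every $\varphi\in(0,\theta)$, by
\eqref{eq:Poincare} and $\lm<\lm_\star$. So this contribution is at most
$2m\,q_{\rm sec}$. Combining this with \eqref{eq:strips} and \eqref{eq:zero}, we get
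$Q[\psi]\le0$.

If equality holds in \eqref{eq:main}, then $Q[\psi]=0$. Hence $m=n$, all sides have length
$\ell$, and $\theta'=\theta$. Moreover, $\Theta'=1$ almost everywhere by
Lemma~\ref{lem:nonzero}, so all exterior angles equal $2\theta$. Thus $P$ is congruent to
$R$.
\end{proof}

\subsection{Arbitrary polygons}
\begin{proof}[Proof of Theorem~C for $\lm\le0$]
Since $u$ is not constant and $\lm\le0$, we have $\alpha<0$. Thus
Proposition~\ref{prop:mono} applies.

\smallskip\noindent\emph{Step 1: the inequality.}
The half-plane $H_j$ consists of the half-strip over $S_j$ and two sectors of opening
$\pi/2$. We extend $b_j$ to these sectors by
\[
 b_j:=w(\min\{\varphi,\theta\},t),
\]
where $\varphi$ is the angle to the normal of $S_j$. Recall that $\theta<\pi/2$. By
Lemma~\ref{lem:reg} and Proposition~\ref{prop:mono}, the functions $\phi$ and $b_j$ satisfy
the hypotheses of Proposition~\ref{prop:glue}. The integral of $e[b_j]$ over each of the two
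sectors equals $q_{\rm sec}+(\pi/2-\theta)E$.

Let $\psi$ be given by \eqref{eq:psi}. We have $\psi\ge b_j>0$ on $S_j$, $\alpha<0$, and
$\sum_i\vartheta_i=n\pi-\Gamma(P)$. Hence \eqref{eq:glue}, \eqref{eq:strips} and
\eqref{eq:zero} give
\begin{align*}
 Q[\psi]&\le2m\,q_{\rm str}+2n\,q_{\rm sec}+n(\pi-2\theta)E-\big(n\pi-\Gamma(P)\big)E\\
 &=-2(m-n)\,q_{\rm sec}+\big(\Gamma(P)-2n\theta\big)E .
\end{align*}
Applying Lemma~\ref{lem:ray} to $w(\varphi,\cdot)\ge\phi$, we find
$q_{\rm sec}\ge\theta E$. Therefore, by \eqref{eq:m},
\[
 Q[\psi]\le\big(\Gamma(P)-2m\theta\big)E\le0 .
\]

\smallskip\noindent\emph{Step 2: the case of equality.}
Suppose that equality holds in \eqref{eq:main}. Then $Q[\psi]=0$, the function $\psi$ is an
eigenfunction in $P^\ext$, and all the above estimates are equalities. In particular, all
sides have length $\ell$, and $\psi=b_j$ on $S_j$.

Let $g_j$ be an isometry mapping $S_j$ onto a side of $R$ and matching the outer normals.
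The functions $\psi$ and $u\circ g_j$ have the same values on $S_j$ and satisfy the same
Robin condition there. By the uniqueness theorem for the Cauchy problem, they coincide near
the open side $S_j$.

Let $V$ be the common vertex of $S_j$ and $S_{j+1}$, and let $\gamma\in(-\pi,\pi)$ be the
exterior angle at $V$. Near $V$, the domain $P^\ext$ is a sector of opening
$\pi+\gamma<2\pi$. By analyticity, $\psi=u\circ g_j$ in the subsector of opening
$\pi+\min\{\gamma,2\theta\}$ adjacent to $S_j$. Likewise, $\psi=u\circ g_{j+1}$ in the
subsector of the same opening adjacent to $S_{j+1}$. These subsectors overlap, so
$u\circ g_j$ and $u\circ g_{j+1}$ have the same gradient at $V$.

By Lemma~\ref{lem:reg} and the boundary conditions, the gradient of $u$ at a vertex of $R$
is non-zero and directed along the inner bisector. The two gradients at $V$ thus differ by a
rotation through $\gamma-2\theta\in(-2\pi,\pi)$. Hence $\gamma=2\theta$ at every vertex, and
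$P$ is congruent to $R$.
\end{proof}

\subsection{Fixed area and fixed perimeter}
We use the isoperimetric inequality for polygons: among polygons in $\dM$ with at most $N$
sides and given area, the regular $N$-gon has the least perimeter. It is classical in
$\dR^2$; see~\cite{B84} for $\dH^2$. The area and the perimeter of the regular $N$-gon
increase together. In $\dH^2$, its area takes all values in $(0,(N-2)\pi)$, and by
\eqref{eq:GB} this interval contains the area of every polygon with at most $N$ sides.

\begin{proof}[Proof of Theorems~A and~B]
If $|P|=|R|$, then $L(P)\ge L(R)$ and $\Gamma(P)=\Gamma(R)$. If $L(P)=L(R)$, then
$|P|\le|R|$, and hence $\Gamma(P)\le\Gamma(R)$. Since $n\le N$, conditions \eqref{eq:hyp}
hold in both cases, and we can apply Theorem~C.

It remains to check the sign of $\lm_1^\alpha(R^\ext)$. On the function $f(d(\cdot,R))$, the
quadratic form equals
\[
 \int_0^\infty f'^2\big(L(R)\cn t+\Gamma(R)\sn t\big)\dd t+\alpha L(R)f(0)^2 .
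\]
In $\dR^2$, a logarithmic cut-off with $f(0)=1$ makes the integral arbitrarily small. So
$\lm_1^\alpha(R^\ext)<0$ for all $\alpha<0$. In $\dH^2$, the choice $f(t)=e^{-t}$ gives the
value $\frac23L(R)+\frac13\Gamma(R)+\alpha L(R)$, which is non-positive in the range stated
in Theorem~B\,(ii). The inequality for $\alpha_\star$ follows directly from \eqref{eq:main}.
\end{proof}

Taking $P$ regular, we obtain an exterior counterpart of the monotonicity studied
in~\cite{CC26}.

\begin{Corollary}
Let $R_n,R_N\subset\dM$ be regular polygons with $n<N$ sides and with the same area or the
same perimeter. Then $\lm_1^\alpha(R_n^\ext)\le\lm_1^\alpha(R_N^\ext)$ for all
$\alpha\in\dR$. The inequality is strict whenever $\lm_1^\alpha(R_N^\ext)<\lm_\star$.
\end{Corollary}

\begin{Remark}
The restriction in Theorem~B\,(ii) comes from the gluing inequality. Its proof discards and
truncates hidden parts of the functions $b_j$. For $\lm>0$, these parts may have negative
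energy, and our argument does not apply.
\end{Remark}

\end{document}
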